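\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Halting observables, polynomial Hamiltonians, and photon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We exhibit a positive Hamiltonian of degree six, with rational coefficients, for two field modes and a finite-level atom, whose measurement to fixed precision solves the halting problem. A Hamiltonian of degree three solves it by evolving for a fixed time, and its dynamics is non-computable under every self-adjoint boundary condition. Neither degree can be lowered, and one mode is not enough. For each even degree from six on, we also find the least integer power of the photon number which a Hamiltonian must dominate to exclude such behavior.
\end{abstract}

\maketitle

Textbook quantum mechanics admits every self-adjoint operator as an observable. Nielsen \cite{Nielsen} showed that this is at odds with the Church-Turing thesis. Let $h(x)$ be $1$ if program number $x$ halts on input $x$, and $0$ otherwise. No algorithm computes $h$, yet even an approximate measurement of the {\em halting observable} $\sum_x h(x)|x\rangle\langle x|$ would evaluate it. The weakness of the example is that the matrix elements of the observable are themselves non-computable. Timpson \cite{Timpson} puts the objection as follows (see also \cite{Ozawa}):

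{\em In essence, the solution to the halting function has been hardwired into the apparatus, but we can't get at it unless we already have the solution.}

This Letter shows that the conflict survives when nothing is hardwired. We construct an approximate halting observable which is a {\em polynomial} in the creation and annihilation operators of two modes, with rational matrix coefficients. It is one finite expression, the same for all inputs, and it can be written down from the instruction table of a universal computer. We then construct a dynamical version, and prove that both are minimal in degree and in number of modes.

The systems we consider have finitely many modes, with annihilation operators $a_j$, and an {\em atom}, meaning a system with finitely many levels. Let $N$ be the total photon number, let $M\equiv N+1$, and let $D$ be the space of finite superpositions of number states. A {\em polynomial Hamiltonian} is a normally ordered polynomial in the $a_j$ and $a_j^\dagger$ which is symmetric on $D$, and whose coefficients are matrices acting on the atom. Operator inequalities will refer to expectation values in $D$.

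Measurement and dynamics require a self-adjoint extension of such an operator, that is, a boundary condition at infinite photon number. If $H$ is bounded below there is a canonical choice, the {\em Friedrichs extension} $H_F$, whose quadratic form is the closure of $\langle\psi|H|\psi\rangle$ on $D$ \cite{RS}. Its dynamics is the one obtained by cutting off the photon number and letting the cutoff go to infinity \cite{Box}.

Let $f$ be a partial computable function with values $0$ and $1$. We need only one example. Put $f(2x)=0$ if $h(x)=1$, and leave $f(2x)$ undefined otherwise. If program $x$ halts on input $x$ with output $y$, put $f(2x+1)=y+1 \bmod 2$, and otherwise leave it undefined. The even arguments encode $h$. The odd arguments ensure that no total computable function agrees with $f$ wherever $f$ is defined: its restriction to odd arguments would be computed by some program $x$, and would disagree with $f$ at $2x+1$.

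Every such $f$ is computed by a {\em register machine} \cite{Minsky}. This has a finite set $S$ of states and finitely many non-negative integer registers $r_1,\ldots,r_k$. An instruction either increments a register, or tests whether a register is positive and decrements it if so. The machine starts in state $s_0$ with $r_1=x$ and the other registers empty. It stops in state $z_{f(x)}$ if $f(x)$ is defined, and otherwise runs forever. By adding states and registers we arrange the following.
\begin{enumerate}
\item Register $1$ is never incremented. Register $2$ is incremented in the same step whenever register $1$ is decremented, and is otherwise unused.
\item Register $k\geq3$ is incremented at every step, and is otherwise unused.
\item The state $s_0$ is never re-entered, and a step from $s_0$ is possible only if $r_2=\cdots=r_k=0$.
\end{enumerate}

Let $p_j$ be the $j$th prime, and encode the registers as $G=\prod_j p_j^{4r_j}$. Put $m=\prod_j p_j^4$. Since $r_j>0$ exactly when $p_j^4$ divides $G$, the machine is described by finitely many {\em rules}
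\begin{equation}
(s,G)\to(s',\mu G)\quad\mbox{when } G\equiv\rho \pmod m, \label{rule}
\end{equation}
with at most one rule for each $s$ and each $0\leq\rho<m$. Here $\mu$ is the fourth power of a rational number, and $\mu\rho$ and $\mu m$ are integers. Also $\mu>1$, because $p_k$ is the largest prime used. We apply the rules to all {\em configurations} $(s,G)$ with $G$ a positive integer.

Put $G_x=16^x$, and let $\mathcal C_x$ be the set of configurations reachable from $(s_0,G_x)$ by steps taken forwards or backwards. Each configuration has at most one successor, and the successor has larger $G$. Hence $\mathcal C_x$ is a tree. If $f(x)$ is defined, all its members run into the same final configuration, so it is finite. Every member of $\mathcal C_x$ has $G=\prod_jp_j^{4r_j}$ with $r_j\geq0$ and $r_1+r_2=x$. By condition 3, the only member in state $s_0$ is $(s_0,G_x)$. Moreover $G/G_x=(3/2)^{4r_2}\prod_{j\geq3}p_j^{4r_j}\geq1$, and summing geometric series gives
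\begin{equation}
\sum_{(s,G)\in\mathcal C_x}(G_x/G)^{1/2}\leq C. \label{geom}
\end{equation}
Throughout the construction $C$ denotes a constant, not always the same, which is independent of $x$ and of the parameter $J$ introduced below. We write $X\asymp Y$ when $X/C\leq Y\leq CX$.

Next we carry out the rules with two counters, adapting Minsky's method \cite{Minsky}. A {\em site} is a triple $(q,n_1,n_2)$, where $q$ belongs to a finite set of control states containing $S$, and $n_1,n_2\geq0$. The configuration $(s,G)$ is the site $(s,G,0)$. Sites are joined by undirected {\em links} of finitely many {\em types} $\tau=(q,q',i)$, with $i=1$ or $2$. A {\em counting} type joins every site $(q,n_1,n_2)$ to the site with control state $q'$ and with $n_i$ raised by one. Traversed in reverse it lowers $n_i$. A {\em testing} type joins $(q,n_1,n_2)$ to $(q',n_1,n_2)$ whenever $n_i=0$. In both cases we call $(q,n_1,n_2)$ the {\em base} of the link.

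For each rule (\ref{rule}) we introduce two loops of counting types, through control states used nowhere else. The first loop starts at a state $\gamma$, lowers $n_1$ by $\rho$, raises $n_2$ by $\mu\rho$, and arrives at a state $\alpha$ (equal to $\gamma$ if $\rho=0$). It then lowers $n_1$ by $m-\rho$, raises $n_2$ by $\mu(m-\rho)$, and returns to $\gamma$. All this is done in unit steps. The second loop starts at a state $\beta$, lowers $n_2$ by one, raises $n_1$ by one, and returns to $\beta$. We add the three testing types
\begin{equation}
(s,\gamma,2),\qquad(\alpha,\beta,1),\qquad(\beta,s',2). \label{tests}
\end{equation}

The links of each loop form disjoint finite paths. The path through $(\gamma,G,0)$ visits $\gamma$ with counters $(G-jm,\mu jm)$ and $\alpha$ with counters $(G-\rho-jm,\mu\rho+\mu jm)$, for $j=0,1,\ldots$ as long as these are non-negative. It therefore reaches a site $(\alpha,0,G')$ exactly when $G\equiv\rho$, and then $G'=\mu G$. The path through $(\beta,0,G')$ leads to $(\beta,G',0)$. No path meets two links of the same testing type. Thus, if the sites with $q\in S$ are deleted, the rest of the graph falls into {\em pieces}, each a tree made of at most two paths. A piece is attached to at most two configurations, and to two exactly when it carries out a step of the machine.

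Let $\Gamma_x$ be the connected component of $(s_0,G_x,0)$. It consists of $\mathcal C_x$ and the pieces attached to it, so it is a tree, finite if $f(x)$ is defined. Call a configuration $(s,G)$, together with the at most $C$ pieces attached to it, a {\em cluster}. Along a path of a first loop $\mu n_1+n_2$ depends only on the control state, and along a path of a second loop so does $n_1+n_2$. It follows that, within a cluster,
\begin{equation}
n_1+n_2+1\asymp G, \label{size}
\end{equation}
and that any given value of $n_1$, or of $n_2$, occurs at no more than $C$ sites.

We can now define the Hamiltonian. The atom has one level for each control state, a spare level $\bar\tau$ for each testing type $\tau$, and an input level ``in''. The site $(q,n_1,n_2)$ is represented by the state $|q;2n_1,2n_2\rangle$, with {\em two} photons for each unit in a counter. Write $\psi_q$ for the two-mode component of $\psi$ in level $q$. Fix integers $\kappa\geq0$ and $J\geq1$, and define
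\begin{align}
B_\tau\psi&=a_i^\dagger\psi_q-a_i\psi_{q'} &&\mbox{(counting)},\nonumber\\
B_\tau\psi&=\psi_q-\sigma_\tau\psi_{q'}-a_i^\dagger\psi_{\bar\tau} &&\mbox{(testing)},\nonumber\\
B_{\rm g}\psi&=\psi_{z_1},\nonumber\\
B_{\rm in}\psi&=\psi_{\rm in}-Ja_1^\dagger\psi_{s_0}. \label{Bs}
\end{align}
Here $\sigma_\tau=1$ for the first two types in (\ref{tests}), and $\sigma_\tau=\mu^{(2\kappa+1)/4}$, a rational number, for the third. The spare levels let a polynomial perform a test for zero, since $a_i^\dagger\psi_{\bar\tau}$ can cancel any component except those in which mode $i$ is empty. The Hamiltonian is
\begin{equation}
H_0\equiv B_{\rm in}^\dagger M^\kappa B_{\rm in}+J^4\sum_\tau B_\tau^\dagger M^{\kappa+2}B_\tau, \label{H}
\end{equation}
where the sum includes $\tau={\rm g}$. It is non-negative, has degree $2\kappa+6$, and has rational coefficients. The input states and their energy scales are
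\begin{equation}
|x\rangle\equiv|{\rm in};2G_x+1,0\rangle,\qquad E_x\equiv(2G_x+2)^\kappa.
\end{equation}
The case of most interest is $\kappa=0$, where $E_x=1$. Our first result is the following.

{\em (I) Given $\epsilon,\delta>0$, every sufficiently large $J$ has this property. Let $H=H_0+V$, where $V$ is any symmetric operator on $D$ with $0\leq V\leq2J^{-2}M^\kappa$. For every $x$, a measurement of $H_F$ in the state $|x\rangle$ gives, with probability at least $1-\epsilon$, a result $E$ such that}
\begin{equation}
\begin{array}{ll} E/E_x\leq\delta&\mbox{if } f(x)=0,\\ |E/E_x-1|\leq\delta&\mbox{if } f(x)=1\mbox{ or is undefined}.\end{array}
\end{equation}

For $\kappa=0$, a measurement of $1-H_F$ on input $2x$ therefore returns $h(x)\pm\delta$ with probability at least $1-\epsilon$. This is an approximate halting observable in just the sense of \cite{Nielsen}.

To prove (I) we view $\Gamma_x$ as an electrical network, whose total resistance turns out to be small however long the computation runs. Put
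\begin{equation}
u(n)^2\equiv\prod_{j=1}^n\frac{2j-1}{2j}\asymp(n+1)^{-1/2},
\end{equation}
with $u(n)>0$, and give each site of $\Gamma_x$ the weight $w=\lambda\,u(n_1)u(n_2)$. At a configuration $(s,G)$ we take
\begin{equation}
\lambda=\lambda_x\Big(\frac{G_x}{G}\Big)^{(2\kappa+1)/4},\quad
\lambda_x\equiv\frac1{Ju(G_x)\sqrt{2G_x+1}},
\end{equation}
so that $\lambda_x^2\asymp J^{-2}G_x^{-1/2}$. On a piece $\lambda$ is constant. It equals the value at the configuration where the piece is entered, or $\sigma_\tau$ times the value at the configuration where it is left. When both exist the two prescriptions agree.

Add to $\Gamma_x$ a vertex $x$ of weight $1$, representing $|x\rangle$ and linked to $(s_0,G_x,0)$. If $f(x)=1$, also add a link from the final configuration to a {\em ground} vertex. Its base is the final configuration, and we assign it $i=2$. For $\psi\in D$ define the {\em potential} $F$ at a vertex to be the corresponding amplitude of $\psi$ divided by $w$, with $F=0$ at ground. Let $\Delta_\ell F$ be the potential difference across the link $\ell$.

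Each link corresponds to its own number-state component of one of the vectors (\ref{Bs}). For the input link this is the component of $B_{\rm in}\psi$ along $|2G_x+1,0\rangle$, which equals $\Delta_\ell F$. For a counting link based at $(q,n_1,n_2)$ it is the component of $B_\tau\psi$ along $|2n_1,2n_2\rangle$ with one photon added to mode $i$. For a testing or ground link it is the component along $|2n_1,2n_2\rangle$ itself, to which the spare level cannot contribute because $n_i=0$. In these last three cases the component equals $\sqrt{2n_i+1}\,w\,\Delta_\ell F$, with $w$ the weight of the base. For counting links this follows from $\sqrt{2n+2}\,u(n+1)=\sqrt{2n+1}\,u(n)$. Hence
\begin{equation}
\langle\psi|H_0|\psi\rangle\geq\sum_\ell c_\ell|\Delta_\ell F|^2. \label{net}
\end{equation}
The {\em conductance} $c_\ell$ is $E_x$ for the input link. For the others it is
\begin{equation}
c_\ell=J^4M_\ell^{\kappa+2}(2n_i+1)w^2,
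\end{equation}
where $M_\ell$, the value of $M$ in the component concerned, satisfies $M_\ell\asymp n_1+n_2+1$.

Conversely, suppose the network is finite, and let $F$ be any function on it which vanishes at ground. Define $\psi^F\in D$ to have amplitude $wF$ at each vertex. Choose its spare components so that $a_i^\dagger\psi_{\bar\tau}$ cancels the part of $\psi_q-\sigma_\tau\psi_{q'}$ in which mode $i$ is occupied, and set all remaining amplitudes to zero. Then {\em every} component of the vectors (\ref{Bs}) vanishes, except those belonging to links of the network. This holds because $\Gamma_x$ is a connected component, its sites with $q\in S$ all have $n_2=0$, and only one of them has $q=s_0$.

We need two estimates. By (\ref{size}), at every site of a cluster one counter has $n_j+1\asymp G$, and we know that each value of a counter occurs at most $C$ times. Summing over the sites of a cluster therefore gives, for $i=1,2$,
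\begin{align}
\sum u(n_1)^2u(n_2)^2&\leq CG^{-1/2}\sum_{n\leq CG}(n+1)^{-1/2}\leq C,\nonumber\\
\sum\frac{u(n_1)^{-2}u(n_2)^{-2}}{2n_i+1}&\leq CG^{1/2}\sum_{n\leq CG}(n+1)^{-1/2}\leq CG.\nonumber
\end{align}
Within a cluster $\lambda^2\asymp\lambda_x^2(G_x/G)^{\kappa+1/2}$ and $M\asymp G$, and each site is the base of at most $C$ links. The cluster thus contributes at most
\[
C\lambda_x^2G_x^\kappa(G_x/G)^{1/2}\quad\mbox{to}\quad\sum w^2M^\kappa,
\]
and at most
\[
CJ^{-4}\lambda_x^{-2}G_x^{-\kappa-1}(G_x/G)^{1/2}\quad\mbox{to}\quad\sum1/c_\ell.
\]
Now sum over clusters using (\ref{geom}). Since $M\geq E_x^{1/\kappa}/C$ on $\Gamma_x$ when $\kappa>0$, we obtain
\begin{gather}
\sum_{\Gamma_x}w^2M^\kappa\leq\frac{CE_x}{J^2},\qquad\sum_{\Gamma_x}w^2\leq\frac C{J^2},\label{mass}\\
R\equiv\sum_{\ell\neq{\rm input}}\frac1{c_\ell}\leq\frac C{J^2E_x}.\label{res}
\end{gather}
Each spare amplitude of $\psi^F$ is a bounded combination of two site amplitudes, and sits at a lower photon number. So if $|F|\leq1$ on $\Gamma_x$, then (\ref{mass}) gives
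\begin{equation}
\psi^F=F(x)|x\rangle+\zeta,\quad\|\zeta\|\leq\frac CJ,\quad\langle\zeta|M^\kappa|\zeta\rangle\leq\frac{CE_x}{J^2},\label{close}
\end{equation}
where $\zeta$ has no component in the input level.

Suppose first that $f(x)=0$. The network is finite and is not grounded, so we may take $F=1$ everywhere. All the vectors (\ref{Bs}) then vanish for $\psi=\psi^F$, and $\langle\psi|H|\psi\rangle=\langle\psi|V|\psi\rangle\leq CE_x/J^2$. If $\Pi$ projects onto energies above $\delta E_x$, then
\begin{equation}
\|\Pi|x\rangle\|\leq\|\Pi\psi\|+\|\zeta\|\leq\frac C{J\sqrt\delta}+\frac CJ,
\end{equation}
which proves the first half of (I).

Suppose instead that $f(x)$ is $1$ or undefined. The computation traces a path from $x$ either to ground or to infinite photon number. For any $\psi\in D$ the potential is eventually zero along this path, so $\langle x|\psi\rangle$ is the sum of the potential drops. By the Cauchy-Schwarz inequality and (\ref{net}),
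\begin{equation}
|\langle x|\psi\rangle|^2\leq r\,\langle\psi|H|\psi\rangle,\qquad r\equiv E_x^{-1}+R.
\end{equation}
This extends by continuity to the form domain of $H_F$. Apply it to $\psi=(H_F+\eta)^{-1}|x\rangle$ with $\eta>0$, and let brackets denote averages over the measurement result $E$. We find
\[
\Big\langle\frac1{E+\eta}\Big\rangle^2\leq r\Big\langle\frac E{(E+\eta)^2}\Big\rangle\leq r\Big\langle\frac1{E+\eta}\Big\rangle,
\]
and letting $\eta\to0$ gives $\langle1/E\rangle\leq r$. On the other hand $\langle E\rangle=\langle x|H|x\rangle\leq(1+2J^{-2})E_x$. For $y=E/E_x$, these bounds and (\ref{res}) yield
\begin{equation}
\Big\langle\frac{(y-1)^2}y\Big\rangle=\langle y\rangle+\langle y^{-1}\rangle-2\leq\frac C{J^2}.\label{conc}
\end{equation}
The quantity being averaged is at least $\delta^2/(1+\delta)$ when $|y-1|\geq\delta$. Markov's inequality completes the proof of (I).

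Might the effect be blamed on a divergence of the mean photon number? It cannot. Take $V=J^{-2}M^\kappa$, which for $\kappa=1$ is the ordinary energy of the two free modes. Then $H\geq J^{-2}M^\kappa$, and conservation of energy shows that, starting from $|x\rangle$,
\begin{equation}
\langle M^\kappa\rangle\leq(J^2+1)E_x\quad\mbox{at all times}.\label{moment}
\end{equation}
Yet by (I), evolution for a time $\pi/E_x$ approximately multiplies $|x\rangle$ by $+1$ if $f(x)=0$, and by $-1$ otherwise. The sign can be read by interference with one more atomic level, on which $H$ acts as $V$. Note also that (I) continues to hold if we add to this $V$ any polynomial Hamiltonian of degree at most $2\kappa$ with sufficiently small coefficients.

We turn to a simpler dynamical experiment, which also shows that the choice of boundary condition is not the source of the non-computability. Set $\kappa=0$ and $V=0$. Then $H_0=A^\dagger A$, where $A$ is the column of operators $B_{\rm in}$ and $J^2MB_\tau$. Give the atom one new level for each row of $A$, so that $A$ maps the old levels to the new ones, and define
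\begin{equation}
K\equiv\begin{pmatrix}0&A^\dagger\\A&0\end{pmatrix}.
\end{equation}
This polynomial Hamiltonian has degree three. It has a self-adjoint extension $K_F$, obtained by using the closure $\bar A$ and its adjoint $\bar A^*$ as the off-diagonal blocks. On the old levels $K_F^2=\bar A^*\bar A$, which is the Friedrichs extension $H_F$ of $H_0$ \cite{RS}. The experiment is to prepare $|x\rangle$, wait for a time $\pi/2$, and answer $0$ if the atom is still in the input level and $1$ if it is not.

{\em (II) Given $\epsilon>0$, the following hold for all large $J$, with error probability at most $\epsilon$ for every $x$. Under $K_F$, the answer is $0$ exactly when $f(x)=0$, so the experiment evaluates $h$. Under any self-adjoint extension of $K$ whatever, the answer is $f(x)$ whenever $f(x)$ is defined.}

Since $f$ has no total computable extension, no boundary condition gives outcome probabilities which an algorithm can approximate to within $1/2-2\epsilon$, for $\epsilon<1/4$.

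To prove (II), suppose first that $f(x)=0$. The vector $\psi^F$ with $F=1$ lies in $D$ and is annihilated by $K$. It is therefore stationary under every extension, and by (\ref{close}) it is within $C/J$ of $|x\rangle$.

If $f(x)=1$, let $F$ be the potential produced by a unit current from $x$ to ground. The network is a finite tree, so $c_\ell\Delta_\ell F=1$ along the path of the computation, suitably oriented, and $\Delta_\ell F=0$ elsewhere. Thus $0\leq F\leq R$ on $\Gamma_x$ and $1\leq F(x)\leq1+R$, and $\psi=\psi^F$ is again within $C/J$ of $|x\rangle$. For any $\varphi\in D$, the inner product $\langle A\psi|A\varphi\rangle$ is the sum of the potential drops of $\varphi$ along the path, which is $\langle x|\varphi\rangle$. Hence $A^\dagger A\psi=|x\rangle$. The vector $\Psi(t)=\psi\cos t-iA\psi\sin t$ lies in $D$ and satisfies
\begin{equation}
i\dot\Psi-K\Psi=i\sin t\,\big(|x\rangle-\psi\big).
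\end{equation}
The right side has norm at most $C/J$. So under every extension the state at time $\pi/2$ is within $C/J$ of $-iA\psi$, which lies entirely in the new levels.

Finally, if $f(x)$ is undefined and the dynamics is $K_F$, the part of the final state in the old levels is $\cos(\frac\pi2\sqrt{H_F})|x\rangle$. Since $\cos^2(\frac\pi2\sqrt y)\leq\frac{\pi^2}4(y-1)^2/y$, its squared norm is at most $C/J^2$ by (\ref{conc}). This proves (II). The experiment tolerates bounded errors in the Hamiltonian, since a perturbation of norm $\eta$ moves the final state by at most $\pi\eta/2$.

These results should be compared with earlier work. The non-computable solutions of the wave equation found by Pour-El and Richards \cite{PR} concern pointwise values, and the effect disappears in the natural Sobolev norms \cite{WZ}. Undecidability of the spectral gap \cite{Cubitt} concerns a limit of infinitely many spins. Kieu \cite{Kieu} proposed an adiabatic solution of the halting problem with polynomial Hamiltonians, but gave no computable bound on the running time, and his stopping criterion has counterexamples \cite{Smith}.

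The closest work is that of Rudolph {\em et al.} \cite{Rudolph}. They prove that several {\em properties} of polynomial Hamiltonians, such as essential self-adjointness, are undecidable, and Kuo {\em et al.} \cite{Kuo} do the same for the existence of stationary states of bosonic Lindbladians. The {\em experiments} in \cite{Rudolph}, however, solve only decidable problems, although these may need a tower of exponentials of classical time. It is proved there that computations with bounded photon number and moments are decidable, and it is conjectured that decidability persists with no such bound. By (\ref{moment}), a known bound on any one fixed moment is not enough for Friedrichs dynamics. By (II), the conjecture cannot be extended to gates generated by arbitrary self-adjoint extensions, acting on number states. To our knowledge, no polynomial Hamiltonian was previously known to solve the halting problem in a measurement of fixed precision or an evolution of fixed duration.

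Several ingredients of the construction are borrowed. Hopping along the history of a computation is Feynman's idea \cite{Feynman}. Accelerating computers are an old thought experiment \cite{Copeland}, and Norton \cite{Norton} studied a quantum lattice whose growing couplings permit infinitely many transitions in finite time. It is also known that Laplacians on infinite graphs can depend on the boundary condition at infinity \cite{HKLW}. What is added here is the realization of this mechanism in a single polynomial, with estimates uniform in the input, at the least possible degree.

To see that the degree is least, call a bounded operator {\em computable} if an algorithm can approximate, to any requested accuracy, its action on vectors in $D$ with rational components. Let $\tilde H$ be self-adjoint, and suppose the resolvents $(\tilde H\pm i)^{-1}$ are computable. Then so is $g(\tilde H)$, uniformly for computable continuous $g$ of compact support, by approximating $g$ with polynomials in $(E\pm i)^{-1}$. So is $e^{-it\tilde H}$ for computable $t$: given a vector $v$, search for a cutoff function $0\leq g\leq1$ with $g(\tilde H)v$ close to $v$, and then apply the function $e^{-itE}g(E)$. The statistics of the experiments in (I) and (II) could then be computed.

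{\em (III) Let $H$ be a polynomial Hamiltonian of degree $d$ with computable coefficients.}

{\em (a) If $d\leq2$, or if $d\leq5$ and $H$ is bounded below, then $H$ has a unique self-adjoint extension, and its resolvents are computable.}

{\em (b) If $H\geq cM^\kappa-c'$ for some $c>0$ and integer $\kappa\geq0$, and $d\leq2\kappa+5$, then the resolvents of $H_F$ are computable.}

{\em (c) If there is only one mode, the resolvents of every self-adjoint extension are norm limits of computable operators.}

Part (a) shows that the degrees six and three are optimal. Part (b) shows that at degree $2\kappa+6$ a lower bound by $M^{\kappa+1}$ forces computability, whereas by (I) a lower bound by $M^\kappa$ does not. In case (c), $g(\tilde H)$ is a norm limit of computable operators for each fixed continuous $g$ vanishing at infinity. On inputs with uniformly bounded $\langle|E|\rangle$, a measurement of fixed resolution or an evolution of fixed duration can therefore be simulated to any fixed accuracy. Both of our experiments with $\kappa=0$ are of this kind, so they need two modes.

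For the proof, note first that a Hamiltonian which is bounded below has even degree. Indeed its expectation in a coherent state, with any fixed state of the atom, is a polynomial in the amplitudes, and a non-zero leading part of odd degree would take negative values. So in (b) we may assume $d\leq2\kappa+4$ and, after adding a constant, $H\geq1$ and $H\geq cM^\kappa$.

Let $P_j$ project onto photon number $j$. Then $P_jHP_{j'}$ vanishes for $|j-j'|>d$, and has norm at most $C(j+1)^{d/2}$, where constants now depend on $H$. For a cutoff $n\geq1$ put $L=\ln(n+1)$, $\xi=\min(1,L^{-1}\ln M)$ and $\chi=1-\xi$. Let $\xi_j$ be the value of $\xi$ at photon number $j$. Expanding in the $P_j$ gives the standard localization formula \cite{CFKS}: for $\theta=\xi$ or $\chi$, and $\varphi\in D$,
\begin{gather}
\langle\theta\varphi|H|\theta\varphi\rangle={\rm Re}\langle\theta^2\varphi|H|\varphi\rangle+e(\varphi),\label{ims}\\
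e(\varphi)\equiv-\tfrac12\sum_{j,j'}(\xi_j-\xi_{j'})^2\langle\varphi|P_jHP_{j'}|\varphi\rangle.\nonumber
\end{gather}
Since $|\xi_j-\xi_{j'}|\leq C/[L(j+1)]$ in every non-zero term,
\begin{equation}
|e(\varphi)|\leq CL^{-2}\langle\varphi|M^{d/2-2}|\varphi\rangle.\label{err}
\end{equation}

Let $Q$ be the quadratic form of $H_F$. By hypothesis $|e(\varphi)|\leq CL^{-2}Q(\varphi)$. Also $\chi$ has finite rank and maps into $D$, so (\ref{ims}) extends by continuity to the form domain. Take $v\in D$ with at most $n_0$ photons, and $\varphi=H_F^{-1}v$. Then $\|\varphi\|^2\leq Q(\varphi)\leq\|v\|^2$, and
\[
Q(\xi\varphi)={\rm Re}\langle\varphi|\xi^2v\rangle+e(\varphi)\leq\frac{\ln^2(n_0+1)+C}{L^2}\|v\|^2.
\]
Let $\varphi_n$ be the solution of the finite matrix equation obtained by truncating $H\varphi=v$ at $n\geq n_0$ photons. It is the $Q$-orthogonal projection of $\varphi$ onto the truncated space, which contains $\chi\varphi$. Therefore $\|\varphi-\varphi_n\|^2\leq Q(\varphi-\varphi_n)\leq Q(\xi\varphi)$. This explicit error bound makes $H_F^{-1}$ computable, and with it the resolvents, which are continuous functions of $H_F^{-1}$. This proves (b).

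For uniqueness in (a), suppose $H\geq1$ and $d\leq4$. It suffices to show that any $\varphi$ orthogonal to $HD$ vanishes \cite{RS}, and we argue as is usual for semibounded Schr\"odinger operators \cite{Wienholtz}. For $\theta=\chi$ the sums in (\ref{ims}) are finite, so the formula applies to $\varphi$, and its first term on the right is zero. Thus $\|\chi\varphi\|^2\leq CL^{-2}\|\varphi\|^2$ by (\ref{err}), and $n\to\infty$ gives $\varphi=0$. If instead $d\leq2$, each $\varphi\in D$ obeys $\|H^j\varphi\|\leq C_\varphi^{\,j}\,j!$ for $j\geq1$, and uniqueness follows from Nelson's analytic vector theorem \cite{RS}. In either case $(H\mp i)D$ is dense.

With one mode, the closure $Y$ of $(H-i)D$ has finite codimension. This is familiar for block Jacobi matrices \cite{Fischer}, and here is a direct argument. If $\varphi$ is orthogonal to $Y$, and $\Pi_n$ projects onto at most $n$ photons, then
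\[
\|\Pi_n\varphi\|^2=\big|{\rm Im}\langle\Pi_n\varphi|H(1-\Pi_n)\varphi\rangle\big|.
\]
So $\Pi_n\varphi=0$ whenever the components of $\varphi$ with $n-d+1,\ldots,n$ photons vanish. These are $b$ linear conditions, with $b$ independent of $n$. Since $\Pi_n$ is injective on any fixed finite-dimensional space once $n$ is large, the codimension is at most $b$.

Choose finitely many number states $e_j$ forming a basis for a complement of $Y$. Let $T$ be the bounded operator which agrees with $(\tilde H-i)^{-1}$ on $Y$, and which sends each $e_j$ to a rational approximation of $(\tilde H-i)^{-1}e_j$. We can make $T$ as close to the resolvent in norm as we please. To compute $Tv$, search for rational $\varphi\in D$ and $\nu_j$ such that $(H-i)\varphi+\sum_j\nu_je_j$ is within $\eta$ of $v$. Then $\varphi+\sum_j\nu_jTe_j$ is within $\eta\|T\|$ of $Tv$. The same argument works with $-i$ in place of $i$, which proves (c). When $(H\mp i)D$ is dense no $e_j$ are needed and $T$ is the resolvent itself, which completes (a). This last step, that essential self-adjointness on $D$ implies computable dynamics, is known \cite{PR,Colbrook}.

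The computational power found in (I) is also the greatest possible. For any polynomial Hamiltonian $H\geq1$ with computable coefficients, the truncated solutions $\varphi_n$ form a computable sequence converging to $H_F^{-1}v$. An oracle for $h$ can determine when this sequence has settled to a given accuracy. So the measurements and dynamics of $H_F$ can be simulated given $h$.

The atom is inessential if a higher degree is allowed. Replace it by one extra mode for each level, replacing $\langle q|$ in (\ref{Bs}) by the annihilation operator of mode $q$. The resulting non-negative Hamiltonian conserves the number of photons in the extra modes, and reduces to (\ref{H}) when that number is one. For $\kappa=0$ it has degree eight. We do not know whether degree six can be reached without an atom.

What does this imply for the Church-Turing thesis? We do not suggest that the experiments can be performed. They require the polynomial form of the interaction to hold at arbitrarily large photon number, and by (III) an added term $\eta M^{\kappa+1}$ restores computability for every rational $\eta>0$, however small. The conclusion is rather that one of two positions must be taken:
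\begin{enumerate}
\item The thesis fails for a system of two modes and one atom.
\item Some polynomial Hamiltonians with rational coefficients, including positive ones of degree six and others of degree three, cannot be realized under any self-adjoint boundary condition.
\end{enumerate}
The clause about boundary conditions holds for $H_0$ as well as for $K$. With $\kappa=0$, the vectors $\psi\in D$ used in proving (II) lie within $C/J$ of $|x\rangle$ and satisfy $\|(H_0-f(x))\psi\|\leq C/J$. So a measurement of any self-adjoint extension of $H_0$ gives $f(x)$, with small error, wherever $f$ is defined. Here the thesis is understood, as in \cite{Nielsen}, to cover procedures that succeed with high probability, and we apply it also to problems in which only some inputs have a prescribed answer.

This Letter has shown that the conflict between quantum observables and the Church-Turing thesis does not come from hiding non-computable data in an operator. It cannot be removed by requiring a finite description, computable matrix elements, positive energy, or a bounded mean photon number. What does remove it for polynomial Hamiltonians is an analytic condition: essential self-adjointness or, for the Friedrichs extension, confinement of the photon number of the strength given in (III).

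\begin{thebibliography}{99}
\bibitem{Nielsen} M. A. Nielsen, Phys. Rev. Lett. {\bf 79}, 2915 (1997).
\bibitem{Timpson} C. G. Timpson, {\em Quantum Information Theory and the Foundations of Quantum Mechanics}, arXiv:quant-ph/0412063.
\bibitem{Ozawa} M. Ozawa, {\em Measurability and computability}, arXiv:quant-ph/9809048.
\bibitem{RS} M. Reed and B. Simon, {\em Methods of Modern Mathematical Physics II} (Academic Press, New York, 1975), Secs. X.3 and X.6.
\bibitem{Box} F. Fischer, D. Burgarth, and D. Lonigro, {\em Quantum particle in the wrong box}, arXiv:2412.15889.
\bibitem{Minsky} M. L. Minsky, {\em Computation: Finite and Infinite Machines} (Prentice-Hall, Englewood Cliffs, 1967), Chaps. 11 and 14.
\bibitem{PR} M. B. Pour-El and J. I. Richards, {\em Computability in Analysis and Physics} (Springer, Berlin, 1989).
\bibitem{WZ} K. Weihrauch and N. Zhong, Proc. London Math. Soc. {\bf 85}, 312 (2002).
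\bibitem{Cubitt} T. S. Cubitt, D. P\'erez-Garc\'ia, and M. M. Wolf, Nature {\bf 528}, 207 (2015).
\bibitem{Kieu} T. D. Kieu, Int. J. Theor. Phys. {\bf 42}, 1461 (2003).
\bibitem{Smith} W. D. Smith, Appl. Math. Comput. {\bf 178}, 184 (2006).
\bibitem{Rudolph} D. Rudolph, A. Motamedi, D. Sambrani, H. R. Naeij, U. Chabaud, S. Gharibian, and S. Mehraban, {\em Energy, bosons and computational complexity}, arXiv:2510.08545.
\bibitem{Kuo} E.-J. Kuo, A. Motamedi, M. Hafezi, and S. Mehraban, {\em The computational complexity of bosonic Lindbladian fixed points}, arXiv:2611.25519.
\bibitem{Feynman} R. P. Feynman, Found. Phys. {\bf 16}, 507 (1986).
\bibitem{Copeland} B. J. Copeland, Minds and Machines {\bf 12}, 281 (2002).
\bibitem{Norton} J. D. Norton, Found. Phys. {\bf 29}, 1265 (1999).
\bibitem{HKLW} S. Haeseler, M. Keller, D. Lenz, and R. Wojciechowski, J. Spectr. Theory {\bf 2}, 397 (2012).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\em Schr\"odinger Operators} (Springer, Berlin, 1987), Chap. 3.
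\bibitem{Wienholtz} E. Wienholtz, Math. Ann. {\bf 135}, 50 (1958).
\bibitem{Fischer} F. Fischer, H. Schulz-Baldes, D. Burgarth, and D. Lonigro, {\em When is a bosonic operator a Hamiltonian?}, arXiv:2610.33545.
\bibitem{Colbrook} M. J. Colbrook, {\em Computing semigroups with error control}, arXiv:2110.06350.
\end{thebibliography}

\end{document}
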